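# On First Come, First Served Queues with General Classes of Impatient Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a $k$-server first-come, first-served queue fed by a marked Markovian arrival process with any number of customer classes. Each class has an arbitrary joint distribution of service time and patience time, with finite mean service time and possibly infinite patience. Adan, Hathaway and Kulkarni solved the case of two Poisson classes with exponential service and patience times. We find the exact stability condition of the general system and express the steady-state virtual queueing time as a convergent series throughout the stability region. The boundary equations always have a unique normalized solution. For Poisson arrivals and finite mean patience we obtain an explicit formula of Pollaczek–Khinchine type. For phase-type service and arbitrary patience we reduce the problem to a quotient of two explicit series and a finite linear system. Finally, we prove that under heavy load the most patient class takes over the servers, and we determine the rate at which it does so.

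## 1 Introduction

This paper is concerned with multi server queues whose customers leave if they have to wait too long, and who differ both in the service they need and in how long they will wait for it. Call centers are the standard example. One pool of agents often answers several kinds of calls in order of arrival, and a difficult request tends to come with a patient caller. The calls that are answered are then not a representative sample of the calls that are made, so performance depends on the service and patience distributions of every class. In practice these distributions are rarely exponential, and arrivals need not be Poisson.

For a single class with general patience times, Baccelli and Hébuterne [5] solve the $M/M/k+G$ queue. Baccelli et al. [4] give the stability condition for one server and a series solution of the $M/G/1+G$ queue, and Moyal [15] gives sufficient conditions for stability with several servers. With a Markovian arrival process (MAP) or phase-type (PH) service, Choi et al. [6] and Kawanishi and Takine [11] treat constant patience times. He and Wu [9] solve the $MAP/PH/k$ queue with a discrete patience distribution. Gursoy et al. [8] describe the steady state of the $MAP/M/k+G$ queue as an open problem. Their method is exact for discrete patience times and requires a discretization otherwise.

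Closest to our work are the studies of several classes served first-come, first-served (FCFS). Van Houdt [20] considers one server, again exactly for discrete patience times. Sarhangian and Balcıoğlu [17] let either the service rates or the patience rates depend on the class. Adan, Hathaway and Kulkarni [1] let both depend on the class. For the two-class $M/M/k+M$ queue, they write the Laplace–Stieltjes transform (LST) of the virtual queueing time as a boundary vector times a matrix series, and derive linear equations for that vector. They do not prove that these equations have only one solution. Kumar and Upadhye [13] extend their analysis to three classes.

Here we allow any number of classes, Markovian arrivals, and arbitrary service and patience times that may be dependent. Theorem 1 gives the stability condition and the steady-state distribution of this system. Theorem 2 makes the solution explicit for Poisson arrivals and finite mean patience. It contains the theorem of [1] and supplies the missing uniqueness. Theorem 3 solves the $MAP/PH/k+G$ queue with finite matrices and no assumption on the patience distributions, so it covers the problem raised in [8] without discretization. Theorem 4 proves and quantifies a heavy-load effect observed numerically in [1]. For $k\ge2$ and service times that are not phase-type, our series consist of integrals over $k-1$ residual service times. We do not obtain a finite closed form in that case, which includes the $M/G/k$ queue.

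Several of our tools are borrowed. The state description combines the workload vector of Kiefer and Wolfowitz [12] with the look-ahead variable of [1]. The first passage equation is a level-dependent version of those of Asmussen [2] and Takine and Hasegawa [19]. The decomposition by depth follows the preemptive last-come, first-served interpretation that Inoue and Takine [10] give for $M/G/1+G$. In Sect. 4 we use the Riccati equation of fluid queues [14], its perturbation (cf. [7]) and its classical linearization [16]. The recursion for the denominator there is modelled on the Plemelj–Smithies formulas [18].

Section 2 treats the general system. Sections 3 and 4 deal with Poisson arrivals and with phase-type service. Section 5 lists performance measures, and Sect. 6 studies heavy load.

## 2 MAP/G/k+G System

### 2.1 Model

There are $k$ servers and $m$ classes. Arrivals are driven by an irreducible Markov chain $J(t)$ on $\{1,\dots,a\}$ with generator $D=D_0+D_1+\dots+D_m$ and stationary vector $\alpha$. For $c\ge1$, a transition belonging to $D_c$ brings a class $c$ customer. The class $c$ arrival rate is $\lambda_c=\alpha D_c\mathbf e>0$, where $\mathbf e$ is a column of ones. Sums over $c$ run from $1$ to $m$.

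Each class $c$ customer receives an independent copy of $(S_c,T_c)$. The service time $S_c>0$ has finite mean $\tau_c$, and the patience time $T_c$ takes values in $[0,\infty]$. A customer is served if and only if the required wait is at most the patience time. Write $\bar F_c(x)=P(T_c\ge x)$ for $0\le x\le\infty$, and
$$\rho_\infty=\sum_c\lambda_cE(S_c;\,T_c=\infty).$$

### 2.2 Virtual queueing time process

Under FCFS it is determined on arrival whether a customer will be served. If so, we say that the customer *joins*. Let $V_1(t)\le\dots\le V_k(t)$ be the times that the servers need to finish all customers who have joined by time $t$. The virtual queueing time is $W=V_1$. Put $R=(V_2-W,\dots,V_k-W)$ and $Y=(J,R)$. Let $\mathcal E$ be the state space of $Y$, and let $o$ be the state $J=1$, $R=0$.

The process $(W,Y)$ is Markov, and $t+W(t)$ is nondecreasing. It moves as follows.

- While $W>0$, $W$ falls at unit rate and $R$ is constant.
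- While $W=0$, the positive entries of $R$ fall at unit rate. We denote the transition kernel of this motion on $\mathcal E$ by $e^{Lt}$.
- When a customer with service time $S$ joins, $W$ jumps by the smallest entry $z$ of the list $(S,R)$. The new $R$ consists of the other entries, reduced by $z$ and sorted.

We use matrix notation for kernels on $\mathcal E$. Measures are rows, functions are columns, and $\|\cdot\|$ is the largest total variation of a row. An $a\times a$ matrix acts on $J$ and leaves $R$ unchanged. Kernels are integrated and differentiated entry by entry.

Let $P_c(x,dz)$ be the kernel that gives the jump $z$ and the new $R$ for a class $c$ customer, on the event $T_c\ge x$. At level $W=x$, the transitions with and without a joining customer are described by
$$B(x,dz)=\sum_cD_c\otimes P_c(x,dz),\qquad Q(x)=D-\sum_c\bar F_c(x)D_c .$$
Fix $\gamma\ge\max_j|D_0(j,j)|$. We may assume that all transitions, including dummy ones, occur at the points of a Poisson process of rate $\gamma$. We call these points *events*.

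For the estimates we need, for $x\ge y\ge0$,
$$\beta(y)=\sum_c\|D_c\|\bar F_c(y),\qquad \Lambda(y)=\int_y^\infty\beta(u)\,du,\qquad b(y,x)=\sum_c\|D_c\|\,P(T_c\ge y,\ S_c>x-y).$$
A jump never exceeds the service time that causes it, so
$$\|B(y,(x-y,\infty))\|\le b(y,x)\le\beta(y).\tag{1}$$

**Remark 1 (Phase-type service).** Suppose that each $S_c$ is phase-type and independent of $T_c$. Then $R(t)$ may be replaced by the multiset of service phases of the at most $k-1$ customers in service at time $t+W(t)$. The process remains Markov, because the phases are observed only up to the nondecreasing time $t+W(t)$. A state with $W>0$ and fewer than $k-1$ phases means that several servers become free together. Now $\mathcal E$ is finite, and $L$ is the generator of phase changes and service completions.

Given the phases, the residual service times have finite means, so Lemma 1 below carries over to this description. The later arguments apply to it unchanged.

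### 2.3 Steady-state analysis

We begin with stability.

**Lemma 1.** *If $\rho_\infty<k$, there is a constant $C$ such that the expected time to reach $(0,o)$ is at most $C(1+V_k(0))$. If $\rho_\infty\ge k$, there is no stationary distribution.*

*Proof.* Let $\rho_\infty<k$. Choose $\ell$ such that $\rho=\sum_c\lambda_cE(S_c;T_c\ge\ell)<k$. Let $A(t)$ be the work brought in $(0,t]$ by all arrivals with patience at least $\ell$, and put $A^*(t)=\sup_{u\le t}|A(u)-\rho u|$. Let $S^*(t)$ be the largest service time among all arrivals in $(0,t]$.

By the strong law, $A^*(t)/t$ and $S^*(t)/t$ tend to zero almost surely. Both are bounded by $\rho$ plus the total arriving work divided by $t$, which is uniformly integrable. Hence they also tend to zero in mean, for every initial phase.

Put $x=V_k(0)$. Every customer who joins in $(0,u]$ starts service by time $u+W(u)$. Therefore
$$V_k(u)\le\max\{(x-u)^+,\ W(u)+S^*(u)\},\tag{2}$$
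and the same holds for left limits.

Take $t=kx/(k-\rho)$. Let $u$ be the supremum of the times in $[0,t]$ at which $W\le\ell$, with $u=0$ if there are none. By (2), allowing for an arrival at $u$,
$$\sum_iV_i(u)\le k(x-u)^++k\ell+(k+1)S^*(t).$$
During $(u,t]$ all servers work, and only customers with patience at least $\ell$ join. So $\sum_iV_i$ increases by at most $2A^*(t)-(k-\rho)(t-u)$. The choice of $t$ gives $k(x-u)^+\le(k-\rho)(t-u)$. Using $kW\le\sum_iV_i$ and (2) once more, we get
$$V_k(t)\le\ell+3S^*(t)+2A^*(t).$$

Thus there is an $x_0$ such that $EV_k(t)\le x/2$ whenever $x>x_0$. Repeating this step, we reach $\{V_k\le x_0\}$ in expected time at most $2kx/(k-\rho)$.

From that set, the process is in $(0,o)$ after a fixed time $t_0$ with probability bounded away from zero. It suffices that $J$ moves to phase 1 while a bounded amount of work arrives, and that no further event occurs. Since $EV_k(t_0)$ is also bounded on that set, geometric trials prove the first claim.

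Conversely, consider a stationary version of the process. The difference $\sum_iV_i(1)-\sum_iV_i(0)$ is integrable and its two terms have the same distribution, so its mean is zero. This says that
$$E(\text{number of busy servers})=\text{rate at which work joins}.\tag{3}$$
The right side is at least $\rho_\infty$. The left side is less than $k$, because a long interval without events empties the system. ∎

From now on we assume $\rho_\infty<k$. The process regenerates on entering $(0,o)$, and the cycle length has a density and a finite mean. So it converges to a unique stationary distribution $\nu$ [3, Ch. VI]. Define the measures
$$\mathbf p=P(W=0,\,Y\in\cdot),\qquad \boldsymbol\psi(s)=E(e^{-sW};\,Y\in\cdot).$$

We first determine how $Y$ changes while $W$ descends. For $x\ge y$, let $G(x,y)$ be the Markov kernel that gives $Y$ when $W$, started at $x$, first reaches $y$. Put
$$H(x)=Q(x)+\int B(x,dz)\,G(x+z,x),\qquad \Gamma(x)=I+H(x)/\gamma.\tag{4}$$
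The Markov kernel $\Gamma(x)$ is the effect of an event at level $x$, once we cut out the excursion above $x$ that it may start. Conditioning repeatedly on the first event gives $G=\mathcal G[H]$, where
$$\mathcal G[H](x,y)=e^{-\gamma(x-y)}\sum_{n=0}^\infty\gamma^n\int_{x>u_1>\dots>u_n>y}\Gamma(u_1)\cdots\Gamma(u_n)\,du.\tag{5}$$
Equivalently, $\partial_xG(x,y)=H(x)G(x,y)$ and $G(y,y)=I$. Each $G(x,y)$ is invertible, being a product of kernels at distance less than one from $I$.

Equations (4) and (5) suggest the recursion
$$H^{(0)}(x)=D,\qquad H^{(n+1)}(x)=Q(x)+\int B(x,dz)\,\mathcal G[H^{(n)}](x+z,x).\tag{6}$$
Its error is controlled by the functions $\kappa_0=1$ and $\kappa_{n+1}(y)=\int_y^\infty b(y,x)\kappa_n(x)\,dx$.

**Lemma 2.** *Each row of $H^{(n)}(x)$ converges in total variation to the corresponding row of $H(x)$. Moreover,*
$$\|H^{(n)}(x)-H(x)\|\le\min\{2\beta(0)\kappa_n(x),\ 2\beta(x)\Lambda(x)^n/n!\}.\tag{7}$$

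*Proof.* By induction, $I+H^{(n)}/\gamma$ and $\mathcal G[H^{(n)}]$ are Markov kernels. Let $G_n$ be the part of $G$ due to paths on which at most $n$ customers join. Then $G_0=\mathcal G[Q]\le\mathcal G[H^{(0)}]$.

If at most $n+1$ customers join, each excursion that we cut out contains at most $n$ customers besides the one who starts it. Hence $G_{n+1}\le\mathcal G[Q+\int BG_n]$. Since (5) is monotone in $\Gamma\ge0$, induction gives $G_n\le\mathcal G[H^{(n)}]$.

The Markov kernels $G$ and $\mathcal G[H^{(n)}]$ both dominate $G_n$, and $G_n\uparrow G$. So $\mathcal G[H^{(n)}]\to G$ row by row in total variation. The first claim now follows from (6) by dominated convergence.

For the second claim we use Duhamel's formula
$$(\mathcal G[H^{(n)}]-G)(x,y)=\int_y^x\mathcal G[H^{(n)}](x,u)\,\big(H^{(n)}(u)-H(u)\big)\,G(u,y)\,du .$$
Together with (1), it shows that if $\|H^{(n)}-H\|$ is bounded by a function $g$, then
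$$\|H^{(n+1)}(y)-H(y)\|\le\int_y^\infty b(y,x)g(x)\,dx.$$
Both bounds in (7) follow by induction from $\|H^{(0)}(x)-H(x)\|\le2\beta(x)$. For the second one we use $b(y,x)\le\beta(y)$. ∎

**Lemma 3.** *If all patience times are finite almost surely, then $\sup_x\kappa_n(x)=O(r^n)$ for every $r>0$. If $\Lambda(0)$ and $\Lambda_1=\sum_c\|D_c\|E(S_cT_c)$ are finite, then*
$$\kappa_n(0)\le\beta(0)\Lambda_1\frac{\Lambda(0)^{n-2}}{(n-2)!},\qquad n\ge2.$$

*Proof.* We have $\kappa_1(y)=\sum_c\|D_c\|E(S_c;T_c\ge y)$, which decreases to zero. Choose $\ell$ with $\kappa_1(\ell)\le r$, and take $A\ge\max\{1,(\beta(0)+\kappa_1(0))/r\}$. Let $w(x)=1$ for $x\ge\ell$ and $w(x)=Ae^{A(\ell-x)}$ for $x<\ell$.

The integral $\int_y^\infty b(y,x)w(x)\,dx$ is at most $r$ if $y\ge\ell$, and at most $\beta(0)w(y)/A+\kappa_1(0)$ if $y<\ell$. In both cases it is at most $rw(y)$. Hence $\kappa_n\le r^nw$.

For the second claim, $\int_0^\infty\kappa_1=\Lambda_1$ gives $\kappa_2(y)\le\beta(y)\Lambda_1$. Induction with (1) then gives $\kappa_n(y)\le\beta(y)\Lambda_1\Lambda(y)^{n-2}/(n-2)!$. ∎

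Next we find $\mathbf p$. Let $U=\int_0^\infty\gamma e^{-\gamma t}e^{Lt}dt$. The states found by the successive events at level zero form a Markov chain with kernel $\Pi=\Gamma(0)U$. Poisson events see time averages, so $\mathbf p\Pi=\mathbf p$.

Let $\Pi_o$ be $\Pi$ with the transitions into $o$ deleted, and let $\mathbf 1_o$ be the unit mass at $o$. By Lemma 1, $\Pi_o^n\mathbf e\to0$ pointwise. A finite signed measure $\mathbf q$ with $\mathbf q\Pi=\mathbf q$ satisfies $\mathbf q=\mathbf q(o)\mathbf 1_o+\mathbf q\Pi_o$. Iterating this identity gives
$$\mathbf q=\mathbf q(o)\sum_{n=0}^\infty\mathbf 1_o\Pi_o^n.\tag{8}$$
Thus $\mathbf p$ has the form (8), and every solution is a multiple of $\mathbf p$.

Write $\mathbf pL$ for the finite signed measure with $\mathbf pe^{Lt}-\mathbf p=\int_0^t(\mathbf pL)e^{Lu}du$, when such a measure exists. For finite $\mathcal E$ this is the matrix product. Taking Laplace transforms at $\gamma$ shows that
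$$\mathbf pL+\mathbf pH(0)=0\tag{9}$$
implies $\mathbf p\Pi=\mathbf p$. Conversely, if $\mathbf p\Pi=\mathbf p$, then $\mathbf pe^{Lt}=\gamma e^{\gamma t}\int_t^\infty e^{-\gamma u}\,\mathbf p\Gamma(0)e^{Lu}du$. Differentiating in $t$ gives (9).

It remains to find the distribution on $W>0$. For $x>y\ge0$ let
$$K(y,x)=\int_{z>x-y}B(y,dz)\,G(y+z,x).$$
Call a customer who joined at time $v\le t$ *open* at time $t$ if $W(u)>W(v-)$ for all $u\in[v,t]$. The *depth* is the number of open customers. In the stationary process it is finite, and it is zero exactly when $W=0$. Let $\nu_n$ be the distribution of $(W,Y)$ on the event that the depth is $n$.

Customers who find depth $n$ and level $y$, and who cause a jump $z>0$, join at rate $\nu_n(dy)B(y,dz)$. Such a customer stays open until $W$ returns to $y$. During this period the depth is $n+1$ exactly when $W$ is at its running minimum since the jump. These times sweep out the levels in $(y,y+z)$ at unit speed, and $Y$ is distributed according to $G(y+z,x)$ when level $x$ is passed.

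Every time of depth $n+1$ arises in this way exactly once, namely from the latest open customer. Campbell's formula therefore gives $\nu_{n+1}(dx)=\int\nu_n(dy)K(y,x)\,dx$. So for $n\ge1$ the measure $\nu_n$ has density $\mathbf f_n$, where
$$\mathbf f_1(x)=\mathbf pK(0,x),\qquad \mathbf f_{n+1}(x)=\int_0^x\mathbf f_n(y)K(y,x)\,dy.\tag{10}$$
By (1), the total mass of $\nu_n$ is at most $\kappa_n(0)$. We have proved the following result.

**Theorem 1.** *The multiclass $MAP/G/k+G$ system has a stationary distribution if and only if $\rho_\infty<k$. In that case the distribution is unique. It consists of the mass $\mathbf p$ at $W=0$ and the density $\mathbf f=\sum_{n\ge1}\mathbf f_n$ on $W>0$, so that*
$$\boldsymbol\psi(s)=\mathbf p+\sum_{n=1}^\infty\int_0^\infty e^{-sx}\mathbf f_n(x)\,dx .$$
*Here $H$ is the limit of (6), $G=\mathcal G[H]$, and the $\mathbf f_n$ are given by (10). The measure $\mathbf p$ is the unique finite signed solution of (9) with $\boldsymbol\psi(0)\mathbf e=1$, and it has the series form (8).*

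*If all patience times are finite almost surely, both (6) and the series for $\boldsymbol\psi$ converge faster than any geometric sequence. If $ET_c$ and $E(S_cT_c)$ are finite for all $c$, they converge factorially, with the bounds of Lemmas 2 and 3.*

The factorial bound in (7) involves neither the number of servers nor the service time distributions.

## 3 M/G/k+G System

### 3.1 Steady-state analysis

We now take Poisson arrivals, so $a=1$, $D=0$ and $D_c=\lambda_c$. We also assume that $\Lambda(0)=\sum_c\lambda_cET_c$ is finite. The nonlinear recursion (6) can then be replaced by a linear series.

For a bounded kernel-valued function $u$ on $[0,\infty)$, define
$$\mathcal Ju(x)=\beta(x)u(x)-\int B(x,dz)\,u(x+z),\qquad \mathcal Vu(x)=\int_x^\infty\mathcal Ju(y)\,dy .$$
For $s\ge0$, let $u_s(x)=e^{-sx}I$ and
$$Z_s=\sum_{n=0}^\infty\mathcal V^nu_s.\tag{11}$$
Since $\|\mathcal Ju(y)\|\le2\beta(y)\sup_{v\ge y}\|u(v)\|$, induction gives
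$$\|\mathcal V^nu_s(x)\|\le(2\Lambda(x))^n/n!.$$
Thus $Z_s$ is bounded and Lipschitz in $x$, and $-Z_s'-\mathcal JZ_s=se^{-sx}I$ almost everywhere.

The left side of this equation is the generator of $(W,Y)$ on $W>0$, applied to $Z_s$. The time $\sigma$ needed to reach level zero has finite mean, so Dynkin's formula gives
$$G(x,0)Z_s(0)-Z_s(x)=sO_s(x),\tag{12}$$
where $O_s(x)$ is the kernel $E_x\int_0^\sigma e^{-sW(t)}1\{Y(t)\in\cdot\}\,dt$.

Excursions from level zero start at rate $\mathbf pB(0,dz)$. Hence $\boldsymbol\psi(s)-\mathbf p=\mathbf p\int B(0,dz)O_s(z)$. Integrating (12) against $B(0,dx)$ and using (4), we obtain
$$s(\boldsymbol\psi(s)-\mathbf p)=\mathbf p\,[H(0)Z_s(0)+\mathcal JZ_s(0)].$$
By (9), we may replace $\mathbf pH(0)$ by $-\mathbf pL$.

For $s=0$, (12) reads $Z_0(x)=G(x,0)Z_0(0)$. Since $Z_0(x)\to I$ in norm as $x\to\infty$ and $G(x,0)$ is invertible, $Z_0(0)$ is invertible. Integrating the same identity against $B(0,dx)$ gives $H(0)Z_0(0)=-\mathcal JZ_0(0)$. So multiplying (9) by $Z_0(0)$ yields an equivalent equation. This proves the next theorem.

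**Theorem 2.** *In the multiclass $M/G/k+G$ system with finite mean patience times,*
$$\boldsymbol\psi(s)=\mathbf p+\frac{\mathbf p\,\mathcal JZ_s(0)-(\mathbf pL)Z_s(0)}{s},\qquad s>0,$$
*where $Z_s$ is the factorially convergent series (11). The measure $\mathbf p$ is the unique finite signed solution of*
$$(\mathbf pL)Z_0(0)=\mathbf p\,\mathcal JZ_0(0),\qquad \boldsymbol\psi(0+)\mathbf e=1.\tag{13}$$
*For phase-type service as in Remark 1, (13) is a finite linear system.*

### 3.2 Special case of exponential patience

Let $T_c$ be exponential with rate $\theta_c>0$ and independent of $S_c$. Then $P_c(x,dz)=e^{-\theta_cx}P_c(0,dz)$. Put
$$A_c(s)=D_c\otimes\Big(I-\int e^{-sz}P_c(0,dz)\Big).\tag{14}$$
For $\mathbf n\in\mathbb N^m$, write $s_{\mathbf n}=s+\sum_cn_c\theta_c$, and let $\mathbf 1_c$ be the $c$th unit vector. Define $C_{\mathbf 0}(s)=I$ and
$$C_{\mathbf n}(s)=\sum_{c:\,n_c>0}\frac{A_c(s_{\mathbf n-\mathbf 1_c})}{s_{\mathbf n-\mathbf 1_c}}\,C_{\mathbf n-\mathbf 1_c}(s).$$
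The operator $\mathcal V$ maps $e^{-sx}X$ to $\sum_ce^{-(s+\theta_c)x}A_c(s)X/(s+\theta_c)$. Hence $Z_s(x)=\sum_{\mathbf n}(s/s_{\mathbf n})e^{-s_{\mathbf n}x}C_{\mathbf n}(s)$ for $s>0$, and Theorem 2 becomes
$$\boldsymbol\psi(s)=\sum_{\mathbf n}\Big(\mathbf p-\frac{\mathbf pL}{s_{\mathbf n}}\Big)C_{\mathbf n}(s),\qquad \mathbf pL=\sum_c\boldsymbol\psi(\theta_c)A_c(0).$$
This extends the formulas of [1] to any number of classes and general service times.

For two classes with exponential service, we can also compare the linear systems directly. The states with $k-1$ busy servers are closed under $P_c$. The corresponding diagonal blocks of $A_c$ and $C_{\mathbf n}$ are the matrices used in [1], and the corresponding block of $Z_0(0)$ is invertible. The columns of (9) for fewer than $k-1$ busy servers are the balance equations of [1]. The remaining columns, multiplied by that block of $Z_0(0)$, give their transform equation at $s=0$. Their normalized linear system therefore has exactly one solution.

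## 4 MAP/PH/k+G System

### 4.1 Model

We return to Markovian arrivals and arbitrary patience times, and assume phase-type service as in Remark 1. A *down state* consists of $J$ and $k-1$ service phases. An *up state* consists of $J$ and $k$ service phases. Only down states occur while $W>0$, and we restrict $Q$, $G$ and $H$ to them.

Let $B(x)$ be the matrix of rates from down states to up states caused by customers joining at level $x$. With $J$ held fixed, let $-\Delta$ be the subgenerator of phase changes among $k$ busy servers, and let $M$ be the matrix of completion rates. Then $B(x,dz)=B(x)e^{-\Delta z}M\,dz$.

Define the stochastic matrix
$$\Psi(x)=\int_0^\infty e^{-\Delta z}M\,G(x+z,x)\,dz.$$
Then $H=Q+B\Psi$ and $K(y,x)=B(y)e^{-\Delta(x-y)}\Psi(x)$. Summing (10) over $n$ gives
$$\mathbf f(x)=\mathbf g(x)\Psi(x),\qquad \mathbf g'=\mathbf g(\Psi B-\Delta),\qquad \mathbf g(0)=\mathbf p_{k-1}B(0),\tag{15}$$
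where $\mathbf p_{k-1}$ is the restriction of $\mathbf p$ to the down states.

The rows of (4) for states with fewer than $k-1$ busy servers are explicit, since the jump is zero there. So $\Psi$ is the only unknown coefficient in (9) and (15).

### 4.2 Steady-state analysis

Differentiating $\Psi(x)G(x,0)=\int_x^\infty e^{-\Delta(v-x)}MG(v,0)\,dv$ gives, almost everywhere,
$$\Psi'+M-\Delta\Psi+\Psi Q+\Psi B\Psi=0.\tag{16}$$
Write $Q(x)=Q_0+Q_1(x)$ and $B(x)=B_0+B_1(x)$, where $Q_0=Q(\infty)$ and $B_0=B(\infty)$. The norms of $Q_1(x)$ and $B_1(x)$ are at most
$$\delta(x)=\sum_c\|D_c\|\big(\bar F_c(x)-\bar F_c(\infty)\big),$$
which decreases to zero.

We expand around the *reference system*, in which every finite patience time is replaced by zero. Its matrix $\Psi$ is a constant $\Psi_0$, the minimal nonnegative solution of
$$\Delta\Psi_0=M+\Psi_0Q_0+\Psi_0B_0\Psi_0$$
(see [14]). This equation is linear when no customer has infinite patience. Put $H_0=Q_0+B_0\Psi_0$ and $K_0=\Psi_0B_0-\Delta$.

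Let $\mathbf h>0$ be the vector of mean lengths of the reference excursions started in each up state. It is finite by Lemma 1. Conditioning on the initial jump gives
$$\mathbf h=\int_0^\infty e^{-\Delta z}M\int_0^ze^{H_0u}\,du\,dz\,(\mathbf e+B_0\mathbf h)=\Delta^{-1}\Psi_0(\mathbf e+B_0\mathbf h),$$
that is, $K_0\mathbf h=-\mathbf e$. The off-diagonal entries of $K_0$ are nonnegative. Hence $e^{K_0u}$ is nonnegative, decays exponentially, and satisfies $\int_0^\infty e^{K_0u}\mathbf e\,du=\mathbf h$. Set
$$\eta=\|\mathbf h\|,\qquad \delta_*=\frac1{12\eta(1+4\eta\|B_0\|)}.$$

An excursion above level $x$ agrees with the reference excursion until a customer with finite patience joins. This happens at rate at most $\delta(x)$, so
$$\|\Psi(x)-\Psi_0\|\le2\eta\,\delta(x).\tag{17}$$

Now replace $Q_1,B_1$ in (16) by $\varepsilon Q_1,\varepsilon B_1$, with $\varepsilon$ complex, and mark the resulting quantities with a superscript $\varepsilon$. For $X=\Psi^\varepsilon-\Psi_0$ the equation becomes $X'+K_0X+XH_0+\Phi=0$, where
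$$\Phi=XB_0X+\varepsilon(\Psi_0+X)\big(Q_1+B_1(\Psi_0+X)\big).$$
Because $e^{K_0u}$ decays and $e^{H_0u}$ is stochastic, the bounded solutions on a half line are exactly the bounded solutions of
$$X(x)=\int_0^\infty e^{K_0u}\,\Phi(x+u)\,e^{H_0u}\,du.\tag{18}$$

**Lemma 4.** *If $|\varepsilon|\delta(\ell)\le\delta_*$, then (18) has a unique solution on $[\ell,\infty)$ with $\|X(x)\|\le12\eta|\varepsilon|\delta(x)$. This solution is analytic in $\varepsilon$ in the interior of that disc. If $\delta(\ell)\le\delta_*$, then at $\varepsilon=1$ it equals $\Psi-\Psi_0$.*

*Proof.* Put $\varrho(x)=12\eta|\varepsilon|\delta(x)$. On $[\ell,\infty)$ this function is nonincreasing, $\varrho\le1$, and $\eta\|B_0\|\varrho\le1/4$.

The right side of (18) has norm at most $\eta\sup_{y\ge x}\|\Phi(y)\|$. If $\|X\|\le\varrho$, this is at most
$$\eta\big(\|B_0\|\varrho^2+6|\varepsilon|\delta\big)\le\tfrac34\varrho .$$
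On the same set of functions, the Lipschitz constant of the right side in the supremum norm is at most
$$\eta\big(2\|B_0\|\varrho(\ell)+5|\varepsilon|\delta(\ell)\big)\le\tfrac{11}{12}.$$
So the contraction principle applies. The iterates from $X=0$ are polynomials in $\varepsilon$ and converge uniformly, which gives analyticity. The last claim follows from (16), (17) and uniqueness. ∎

Taking $\ell=0$ in Lemma 4, we have $\Psi^\varepsilon(x)=\sum_n\varepsilon^n\Psi_n(x)$ for small $\varepsilon$ and all $x\ge0$. Comparing coefficients in (18) gives, for $n\ge1$,
$$\Psi_n(x)=\int_0^\infty e^{K_0u}\Phi_n(x+u)e^{H_0u}\,du,\tag{19}$$
where
$$\Phi_n=\Psi_{n-1}Q_1+\sum_{i=0}^{n-1}\Psi_iB_1\Psi_{n-1-i}+\sum_{i=1}^{n-1}\Psi_iB_0\Psi_{n-i}.$$

Nothing guarantees that this series converges at $\varepsilon=1$. We remove its poles by multiplying it by a scalar series. Fix $\ell$ and define, for $n\ge1$,
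$$\omega_n=\int_0^\ell\operatorname{tr}\big(B_0\Psi_n+B_1\Psi_{n-1}+1_{\{n=1\}}Q_1\big)\,dx .$$
Then put
$$d_0=1,\qquad d_n=-\frac1n\sum_{j=1}^nj\,\omega_j\,d_{n-j},\qquad N_n=\sum_{j=0}^nd_j\Psi_{n-j}(0).\tag{20}$$

**Lemma 5.** *If $\ell<\infty$ and $\delta(\ell)<\delta_*$, the series $d(\varepsilon)=\sum_nd_n\varepsilon^n$ and $N(\varepsilon)=\sum_nN_n\varepsilon^n$ converge for $|\varepsilon|<\delta_*/\delta(\ell)$. Moreover $d(1)>0$ and $N(1)=d(1)\Psi(0)$.*

*If $\bar\delta=\int_0^\infty\delta(x)\,dx$ is finite, these two conclusions also hold for $\ell=\infty$. In that case $|d_n|+\|N_n\|\le C^{n+1}/n!$ for some constant $C$.*

*Proof.* Let $\ell<\infty$. On $[0,\ell]$ solve the linear system
$$\begin{pmatrix}\Xi\\ \Upsilon\end{pmatrix}'=\begin{pmatrix}Q^\varepsilon&B^\varepsilon\\-M&\Delta\end{pmatrix}\begin{pmatrix}\Xi\\ \Upsilon\end{pmatrix},\qquad \Xi(\ell)=I,\quad\Upsilon(\ell)=\Psi^\varepsilon(\ell),\tag{21}$$
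with $\Psi^\varepsilon(\ell)$ taken from Lemma 4. The functions
$$\hat d(\varepsilon)=e^{\ell\operatorname{tr}H_0}\det\Xi(0),\qquad \hat N(\varepsilon)=e^{\ell\operatorname{tr}H_0}\,\Upsilon(0)\operatorname{adj}\Xi(0)$$
are analytic for $|\varepsilon|<\delta_*/\delta(\ell)$.

Suppose that $\Psi^\varepsilon$ extends to a solution of the Riccati equation on $[0,\ell]$. Put $H^\varepsilon=Q^\varepsilon+B^\varepsilon\Psi^\varepsilon$. Substitution shows that (21) is then solved by $\Xi'=H^\varepsilon\Xi$ and $\Upsilon=\Psi^\varepsilon\Xi$. Liouville's formula gives
$$\hat d(\varepsilon)=\exp\Big(-\int_0^\ell\operatorname{tr}(H^\varepsilon-H_0)\,dx\Big),\qquad \hat N(\varepsilon)=\hat d(\varepsilon)\Psi^\varepsilon(0).\tag{22}$$
This applies to all small $\varepsilon$. There $\hat d=\exp(-\sum_n\omega_n\varepsilon^n)$, so the Taylor coefficients of $\hat d$ and $\hat N$ are those in (20). It also applies to $\varepsilon=1$, where the extension is the matrix $\Psi$ itself. The first part follows.

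Now let $\bar\delta<\infty$. By Lemma 4, $\|H^\varepsilon(x)-H_0\|\le C|\varepsilon|\delta(x)$ for $x\ge\ell$, with $C$ independent of $\ell$ and $\varepsilon$. Multiply $\hat d$ and $\hat N$ by
$$\exp\Big(-\int_\ell^\infty\operatorname{tr}(H^\varepsilon-H_0)\,dx\Big).$$
The products are analytic on the same disc. For small $\varepsilon$ and for $\varepsilon=1$ they satisfy (22) with upper limit $\infty$, so they do not depend on $\ell$. Since $\delta(\ell)\to0$, they are entire functions. Their Taylor coefficients are given by (20) with $\ell=\infty$.

To bound them for large $|\varepsilon|$, choose $\ell=1+2|\varepsilon|\bar\delta/\delta_*$. This is allowed because $\delta(\ell)\le\bar\delta/\ell$. Gronwall's inequality applied to (21) then bounds both entire functions by $C'e^{C'|\varepsilon|}$ for some $C'$. Cauchy's estimate on the circle $|\varepsilon|=n/C'$ bounds their $n$th coefficients by $C'(eC'/n)^n$. ∎

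Together with Theorem 1, this gives the following solution.

**Theorem 3.** *Consider the multiclass $MAP/PH/k+G$ system with arbitrary patience distributions and $\rho_\infty<k$. For any finite $\ell$ with $\delta(\ell)<\delta_*$,*
$$\Psi(0)=\frac{\sum_{n\ge0}N_n}{\sum_{n\ge0}d_n},$$
*where the terms are defined by (19) and (20). They are $O(r^n)$ for every $r>\delta(\ell)/\delta_*$. If $E(T_c;T_c<\infty)$ is finite for all $c$, we may take $\ell=\infty$, and the convergence is then factorial. The matrix $\Psi(x)$ is given by the same formula with $\bar F_c(x+\cdot)$ in place of $\bar F_c$.*

*The vector $\mathbf p$ is the unique normalized solution of the finite linear system (9), and the density of the virtual queueing time is given by (15).*

### 4.3 Special case of exponential patience

Let $\bar F_c(x)=e^{-\theta_cx}$ with $\theta_c\ge0$, where $\theta_c=0$ means infinite patience. We take $\ell=\infty$.

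By induction, each $\Phi_n$ is a finite sum of terms $e^{-\sigma x}F$ with $\sigma>0$ and $F$ constant. By (19), such a term contributes $e^{-\sigma x}X$ to $\Psi_n$, where
$$(\sigma I-K_0)X-XH_0=F .$$
This equation always has a unique solution. Indeed, the eigenvalues of $\sigma I-K_0$ have positive real parts, and those of $H_0$ do not. Each $\omega_n$ is then a finite sum as well. So, once $\Psi_0$ is known, every term in Theorem 3 is obtained by linear algebra alone, for all parameter values. The same is true for phase-type patience, where terms $x^je^{-\sigma x}$ are handled by differentiating in $\sigma$.

The LST also has a series without integrals. Applying the generator to $e^{-sW}1\{Y=i\}$ for each $i\in\mathcal E$ gives, with $A_c$ as in (14),
$$\boldsymbol\psi(s)\Big(sI+D-\sum_{c:\,\theta_c=0}A_c(s)\Big)=s\mathbf p-\mathbf pL+\sum_{c:\,\theta_c>0}\boldsymbol\psi(s+\theta_c)A_c(s).$$
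The matrix on the left is rational in $s$, and its inverse is $O(1/s)$ as $s\to\infty$. Since $\boldsymbol\psi$ and the $A_c$ are bounded, repeated substitution gives a factorially convergent series for $\boldsymbol\psi(s)$. It is valid for all but finitely many $s>0$, and the remaining values follow by continuity.

## 5 Performance Measures

In steady state, a class $c$ arrival finds a virtual queueing time with distribution
$$\pi_c(dx)=\lambda_c^{-1}\nu(dx)D_c\mathbf e,$$
where $\nu$ consists of the mass $\mathbf p$ at zero and the density $\mathbf f$. The throughput of class $c$ is therefore
$$a_c=\lambda_c\int\bar F_c(x)\,\pi_c(dx).$$
The waiting time of a served class $c$ customer has distribution $\lambda_c\bar F_c(x)\pi_c(dx)/a_c$. By Little's law, the mean numbers of class $c$ customers waiting and in service are
$$\lambda_c\int E\min(x,T_c)\,\pi_c(dx)\qquad\text{and}\qquad\lambda_c\int E(S_c;T_c\ge x)\,\pi_c(dx).$$

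For exponential patience independent of service, $a_c=\boldsymbol\psi(\theta_c)D_c\mathbf e$. Let $\boldsymbol\iota(i)$ be the number of idle servers in state $(0,i)$. Then (3) reads
$$\mathbf p\boldsymbol\iota+\sum_{c:\,\theta_c>0}\tau_c\,\boldsymbol\psi(\theta_c)D_c\mathbf e=k-\rho_\infty .$$
This identity normalizes $\mathbf p$ without the differentiation of the series that is needed in [1].

## 6 Heavy Load Analysis

The numerical examples in [1] suggest that, as the arrival rates grow, almost all served customers come from the more patient class. We prove this for general service times.

Take the system of Sect. 3.2 with $\theta_1<\theta_c$ for all $c\ge2$. Let the arrival rates be $r\lambda_c$, with $r\to\infty$. Put $\xi(t)=r\lambda_1e^{-\theta_1W(t)}$, the rate at which class 1 customers join.

**Lemma 6.** *Every stationary moment of $\xi$ is bounded uniformly in $r$.*

*Proof.* Let the $j$th joining customer arrive at time $t_j$ and start service at $u_j=t_j+W(t_j-)$. Put $\xi_j=\xi(t_j-)$. Since $t+W(t)\le u_{j+1}$ for $t<t_{j+1}$,
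$$\xi_{j+1}-e^{-\theta_1(u_{j+1}-u_j)}\xi_j=\theta_1\int_{t_j}^{t_{j+1}}r\lambda_1e^{\theta_1(t-u_{j+1})}dt\le\theta_1\int_{t_j}^{t_{j+1}}\xi(t)\,dt\le\theta_1E_j .$$
Here $E_j$ is the total joining intensity integrated over $(t_j,t_{j+1})$, which is a standard exponential variable.

Two of the customers $j,\dots,j+k$ use the same server. So $u_{j+k}-u_j$ is at least the smallest service time of customers $j,\dots,j+k-1$. Give each of these $k$ customers an independent potential service time for every class, and let $S_*>0$ be the minimum of these $km$ variables. Then $S_*$ is independent of $\xi_j$, its law does not depend on $r$, and
$$\xi_{j+k}\le e^{-\theta_1S_*}\xi_j+\theta_1(E_j+\dots+E_{j+k-1}).$$

Under the Palm distribution of the joining customers, the sequence $(\xi_j)$ is stationary and bounded by $r\lambda_1$. For $q\ge1$, Minkowski's inequality gives
$$\|\xi_j\|_q\le\frac{k\theta_1\|E_j\|_q}{1-\|e^{-\theta_1S_*}\|_q}.$$
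The total joining intensity is at least $\xi$. Hence the time-stationary moment satisfies $E\xi^{q+1}\le\|\xi_j\|_q^q\sum_ca_c$. Finally, $\sum_ca_c\le k/\min_c\tau_c$ by (3). ∎

Put $q_c=\theta_c/\theta_1$. Then
$$a_c=r\lambda_c(r\lambda_1)^{-q_c}E\xi^{q_c},$$
so Lemma 6 gives $a_c=O(r^{1-q_c})$. Also $P(W=0)\le E\xi/(r\lambda_1)\to0$, and (3) then gives $\sum_c\tau_ca_c\to k$. It follows that $E\xi=a_1\to k/\tau_1$. Jensen's inequality $E\xi^{q_c}\ge(E\xi)^{q_c}$ supplies the matching lower bound on $a_c$.

**Theorem 4.** *In the multiclass $M/G/k+M$ system with arrival rates $r\lambda_c$ and $\theta_1<\theta_c$ for all $c\ge2$, the class 1 throughput tends to $k/\tau_1$ as $r\to\infty$. For $c\ge2$ and all large $r$, the class $c$ throughput lies between two positive constant multiples of $r^{1-\theta_c/\theta_1}$.*
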